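\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\ep{\epsilon}
\def\lm{\lambda}
\def\om{\omega}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{The instability of highly eccentric elliptic relative equilibria\\
of the planar $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every planar central configuration of $n\ge3$ bodies generates homographic solutions of every
eccentricity $e\in[0,1)$. We prove that if the configuration is nondegenerate, then these solutions are
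unstable for all $e$ close to $1$, and at least $n-2$ of their Floquet multipliers tend to infinity.
No assumption is made on the masses, the symmetry or the Morse index. Moreover, each eigenvalue
$\lm\ge-1/8$ of the normalized Hessian yields a multiplier outside the unit circle. It follows that the
solutions generated by an arbitrary central configuration are hyperbolic for all $e$ close to $1$ if and
only if the configuration is nondegenerate and has no eigenvalue below $-1/8$. In particular this proves
the conjecture of X.~Hu and Y.~Ou that every nondegenerate minimizer is hyperbolic near the collision
limit. As an example we treat the equilateral triangle with an arbitrary mass at its center.
\end{abstract}

\section{Introduction and main results}

The Lagrangian triangle and Maxwell's ring are linearly stable when one mass is large and the bodies
move on circles. The same configurations can also move along Keplerian ellipses, and one would like to
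know whether any configuration stays stable when the ellipses become very long. For collinear
configurations, Q.~Zhou and Y.~Long \cite{ZL1} split the essential part of the linearized system into
$n-2$ systems of $3$-body type, each of which has a hyperbolic pair of multipliers \cite{ZL2}. For a
general configuration no such splitting is available. In this paper we show that near $e=1$ the $n-2$
unstable directions are nevertheless present for every nondegenerate central configuration, and we
determine exactly when the solution is hyperbolic.

Let $n\ge3$ and $m_1,\dots,m_n>0$. Newton's equations in the plane are
\[ m_j\ddot q_j=\frac{\partial U}{\partial q_j},\qquad U(q)=\sum_{j<l}\frac{m_jm_l}{|q_j-q_l|}. \]
We give $(\R^2)^n$ the inner product $x\cdot y=\sum m_jx_j^Ty_j$, take gradients and Hessians with
respect to it, and let $J$ rotate each component by $\pi/2$. A {\it central configuration} is a
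collision-free $a\in(\R^2)^n$ with $\nabla U(a)+\mu a=0$ for some $\mu>0$. If $(r(t),\theta(t))$ is an
elliptic orbit of eccentricity $e$ of the Kepler problem with constant $\mu$, then
$q(t)=r(t)\exp(\theta(t)J)a$ solves Newton's equations. It is called an {\it elliptic relative
equilibrium} ({\it ERE} for short).

Let $E$ be the orthogonal complement of the translations, $a$ and $Ja$. It has dimension $d=2n-4$ and is
invariant under $J$ and $U''(a)$. The {\it normalized Hessian} of $a$ is the symmetric operator
\begin{equation}\label{A}
A=\big(I+\mu^{-1}U''(a)\big)\big|_E .
\end{equation}
The configuration is {\it nondegenerate} if $A$ is invertible, and a {\it nondegenerate minimizer} if
$A>0$. Write a variation of the ERE as $r\exp(\theta J)x$ and use $\phi=\theta-\pi$ as the time, where
$\theta$ is the true anomaly. By K.~Meyer and D.~Schmidt \cite{MS} (see also \cite[Section 2.1]{HO}), the
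linearized system is the sum of a translation part, a Kepler part and the {\it essential part}
\begin{equation}\label{main}
(1-e\cos\phi)(x''+2Jx')=Ax,\qquad x\in E .
\end{equation}
The {\it multipliers} of the ERE are the $2d$ eigenvalues of the period map of (\ref{main}), counted with
algebraic multiplicity. They occur in pairs $\om,\om^{-1}$. The ERE is {\it spectrally stable} if all of
them lie on the unit circle, and {\it hyperbolic} if none does.

Denote by $N(t)$ the number of eigenvalues of $A$ in $[t,\infty)$, counted with multiplicity. All that we
need about central configurations is contained in the next lemma, which is proved in the Appendix.

\begin{lemma}\label{L1}
There is a constant $C_n$ depending only on $n$ such that every planar central configuration satisfies
\[ \|A\|\le C_n,\qquad A-JAJ\ge\big(2+(n-1)^{-3}\big)I,\qquad N(1)\ge n-2 . \]
\end{lemma}

Our first result is uniform in the masses and in the configuration.

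\begin{theorem}\label{T1}
For every $n\ge3$, $\eta>0$ and $R>1$ there is $e_0=e_0(n,\eta,R)<1$ with the following property. Let
$a$ be a planar central configuration of any $n$ positive masses such that $A$ has no eigenvalue in
$(-\eta,\eta)$. Then for every $e\in(e_0,1)$ the ERE has at least $N(1)\ge n-2$ multipliers of modulus
greater than $R$.

In particular, the ERE of every nondegenerate central configuration is spectrally unstable for all $e$
close to $1$.
\end{theorem}

For a fixed configuration the threshold $1$ can be lowered to $-1/8$, and no further.

\begin{theorem}\label{T2}
Let $a$ be a planar central configuration of $n\ge3$ positive masses.

{\rm(i)} If $a$ is nondegenerate, there are $\kappa>0$ and $e_0<1$ such that for every $e\in(e_0,1)$ the
ERE has at least $N(-1/8)$ multipliers of modulus greater than $1+\kappa$.

{\rm(ii)} The ERE is hyperbolic for all $e$ close to $1$ if and only if $a$ is nondegenerate and
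$A\ge-\frac18I$. In particular this holds for every nondegenerate minimizer.
\end{theorem}

Thus stable motions of high eccentricity can accumulate only at vanishing masses or at degenerate
configurations:

\begin{corollary}\label{C1}
Suppose that the masses $m^{(k)}$ admit spectrally stable EREs of eccentricities $e_k\to1$, and that
$m^{(k)}\to m\in(0,\infty)^n$. Then $m$ has a degenerate central configuration.
\end{corollary}

\begin{remark}
(i) The limit $e\to1$ was studied through a blow-up by R.~Mart\'{\i}nez, A.~Sam\`a and C.~Sim\'o
\cite{MSS2} in 2006, for $d=2$ and under a nondegeneracy condition. X.~Hu, Y.~Long and S.~Sun \cite{HLS}
proved in 2014 that the Lagrangian solutions are hyperbolic near $e=1$. X.~Hu and Y.~Ou
\cite[Theorem 1.3]{HO} extended this to nondegenerate minimizers which are also {\it collision
nondegenerate}, a transversality condition on the limiting differential equations. They conjectured that
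this condition can be dropped, and Theorem \ref{T2} proves their conjecture. In 2026, X.~Hu and L.~Wu
\cite{HW2} obtained instability near $e=1$ when a certain exterior-power pairing is nonzero, and hence for
generic members of a connected analytic family once one member has been checked. Our hypotheses involve
only the eigenvalues of the matrix $A$. Hu and Wu also proved instability at every eccentricity for
nondegenerate configurations of odd Morse index \cite{HW1}, and in several regimes of the $4$-body problem
\cite{HW3}.

(ii) Besides the blow-up of \cite{MSS2}, we use two ideas which occur in earlier work. The first is the
splitting of periodic solutions of (\ref{main}) into positive and negative frequencies. It appears for
$d=2$ in \cite{MSS1} and \cite{ZL2}. For general $d$ and fixed $e<1$ it is in \cite{HW1}, together with
the definiteness of the Krein form on each half. The second is monodromy in complex time, used by
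A.~Tsygvintsev \cite{Ts} for the parabolic Lagrangian orbit and in \cite{HW1} for two-component systems.
The new step is to apply these ideas to the limit of the {\it graphs} of the period maps, which retains
enough information even when the leading asymptotic coefficients vanish.

(iii) The bound $e_0$ must depend on $\eta$, because for each fixed $e$ the Lagrangian solutions with a
sufficiently dominant mass are stable \cite{HLS}. Our proof does not give $e_0$ explicitly. We do not decide
whether a degenerate configuration can be stable at eccentricities tending to $1$, nor do we settle
R.~Moeckel's dominant mass conjecture \cite[Problem 15]{ACS}, which was proved for four bodies on circular
orbits in \cite{HW3}.
\end{remark}

Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 2, and Theorem \ref{T2} in Section 3.
Section 4 contains the example.

\section{The limit of the period maps as $e\to1$}

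In Sections 2 and 3, $E$ is a Euclidean space of dimension $d$ and $J$ is orthogonal with $J^2=-I$. We call a
symmetric operator $A$ {\it admissible} if it is invertible and $A-JAJ>2I$. Solutions take values in
$E_\C=E\otimes\C$, and the dot product is extended bilinearly. For two solutions of (\ref{main}) the quantity
\begin{equation}\label{W}
(x'+Jx)\cdot y-x\cdot(y'+Jy)
\end{equation}
is constant.

Put $e=1/\cosh\ep$ with $\ep>0$. The singular points of (\ref{main}) are $\phi=\pm i\ep$ modulo $2\pi$.
The function $u(s)=x(\ep s)$ satisfies
\begin{equation}\label{scaled}
u''+2\ep Ju'=\frac{\ep^2\cosh\ep}{\cosh\ep-\cos\ep s}\,Au .
\end{equation}
For $s\ne\pm i$ the coefficients are holomorphic at $\ep=0$, where (\ref{scaled}) becomes the {\it model
equation}
\begin{equation}\label{model}
(1+s^2)u''=2Au .
\end{equation}
We describe a solution of (\ref{main}) at $\phi=0$ and $\phi=2\pi$ by its {\it data}
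$(x,\ep(x'+Jx))\in V=E_\C\oplus E_\C$, and let $M$ be the period map in these coordinates. We identify
$V$ with the space of solutions of (\ref{model}) by $u\mapsto(u(0),u'(0))$. By (\ref{W}), the real map $M$
preserves the symplectic form
\[ [u,v]=u'\cdot v-u\cdot v' . \]
The symbol $\perp$ refers to this form, and $\bar u(s)$ means $\overline{u(\bar s)}$.

Let $A$ be admissible. For each eigenvalue $\lm$, let $E_\lm\subset E_\C$ be the eigenspace and
$V_\lm\subset V$ the space of solutions with values in $E_\lm$. These symplectic subspaces are mutually
$\perp$. Put
\[ V^{<}=\bigoplus_{\lm<1}V_\lm,\qquad V^{\ge}=\bigoplus_{\lm\ge1}V_\lm,\qquad
   \delta=\delta_\lm=\sqrt{\tfrac14+2\lm}\in[0,\infty)\cup i(0,\infty). \]
On $V_\lm$ the growth exponents of (\ref{model}) at infinity are $\frac12\pm\delta$. We fix numbers
$\frac32<\rho_0<\rho<2$ such that
\begin{equation}\label{gap}
\text{every exponent $\tfrac12\pm\delta_\lm$ has real part less than $\rho_0$, or is real and at least $2$.}
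\end{equation}
The second case occurs exactly for $\frac12+\delta_\lm$ with $\lm\ge1$. Let $D^\pm$ consist of the
$u\in V^\ge$ which tend to $0$ as $s\to\pm\infty$. These are Lagrangian subspaces of $V^\ge$, of dimension
$N(1)$. Since $|u|^2$ is convex on $\R$ for $u\in V^\ge$, we have $D^+\cap D^-=0$.

Let $T_\pm:V\to V$ be the analytic continuation of solutions of (\ref{model}) counterclockwise around the
circle $|s\mp i|=1$, starting at $0$. With the Gauss hypergeometric function $F$, define
\[ k_\lm(s)=t\,F\big(\tfrac12+\delta,\tfrac12-\delta;2;t\big),\quad t=\frac{1+is}2,\qquad
   \gamma_\lm=\frac1{\Gamma(\frac32+\delta)\Gamma(\frac32-\delta)} . \]
Note that $\gamma_\lm>0$ whenever $\lm<1$, since then $\delta$ is imaginary or lies in $[0,\frac32)$.

\begin{lemma}\label{Lmodel}
Every $u\in V_\lm$ has finite limits $u(\pm i)$ along the segments from $0$ to $\pm i$. For $c\in E_\lm$,
\begin{align}
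T_+u&=u-4\pi i\lm\,k_\lm u(i), & T_-u&=u-4\pi i\lm\,\bar k_\lm u(-i),\label{T}\\
[k_\lm c,u]&=\tfrac i2\,c\cdot u(i), & [\bar k_\lm c,u]&=-\tfrac i2\,c\cdot u(-i),\label{pair}
\end{align}
and $k_\lm(-i)=\bar k_\lm(i)=\gamma_\lm$. The Lagrangian subspace $K=\bigoplus_\lm k_\lm E_\lm$ is both the
kernel and the image of $T_+-I$, and
\begin{equation}\label{pos}
-i[u,\bar u]>0\qquad\text{for }0\ne u\in K\cap V^< .
\end{equation}
\end{lemma}

\begin{proof}
In the variable $t$ the scalar equation is $t(1-t)u_{tt}+2\lm u=0$. Its exponents at $t=0$ are $0$ and
$1$, and $k_\lm$ is the holomorphic solution $t+O(t^2)$. Every solution has the form
$h(t)+ck_\lm\log t$ with $h$ holomorphic, and the equation at $t=0$ gives $c=-2\lm h(0)$. This proves the
formula for $T_+$. Evaluating the constant $[k_\lm c,u]$ as $s\to i$ gives the first formula in
(\ref{pair}). The Taylor coefficients of $k_\lm$ in $t$ are real, so $\bar k_\lm(s)=k_\lm(-s)$, and the
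symmetry $s\mapsto-s$ gives the other two formulas. The value $k_\lm(-i)=\gamma_\lm$ is Gauss's formula for
$F$ at $1$. By (\ref{pair}), $u(i)=0$ if and only if $u\in K$. As $\lm\ne0$, this gives the assertion on
$T_+-I$. Finally $[k_\lm c,\bar k_\lm\bar c]=\frac i2\gamma_\lm|c|^2$.
\end{proof}

The period map becomes unbounded as $\ep\to0$. The next lemma shows that on half of the phase space it
coincides with a map that converges. Let $T_+(\ep)$ be the continuation of solutions of (\ref{scaled})
around the same circle as $T_+$, written in terms of data. It tends to $T_+$ as $\ep\to0$, locally
uniformly in $A$.

\begin{lemma}\label{Lrank}
For small $\ep>0$ and every symmetric $A$, we have $\dim\ker(M-T_+(\ep))\ge d$.
\end{lemma}

\begin{proof}
Let $z=\exp(i\phi)$. For $|z|<\exp(-\ep)$ we have $(1-e\cos\phi)^{-1}=\sum_{j\ge1}w_jz^j$, with no
constant term. A series $x=\sum_{l\ge0}x_lz^l$ solves (\ref{main}) if and only if
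\[ (l^2-2ilJ)x_l=-A\sum_{j=1}^lw_jx_{l-j},\qquad l\ge0 . \]
The matrix on the left has eigenvalues $l(l\pm2)$. The equation for $l=0$ is empty, and those for $l=1$
and $l\ge3$ determine $x_l$. The equation for $l=2$ imposes $d$ linear conditions on the $2d$ unknowns
$(x_0,x_2)$. So there are at least $d$ independent formal solutions. They converge for $|z|<\exp(-\ep)$,
because $z=0$ is a singular point of the first kind \cite[Chapter 4]{CL}.

Each of them is holomorphic and $2\pi$-periodic for $\im\phi>\ep$. It extends periodically to the closed
upper half-plane slit along the segments $2\pi j+i[0,\ep]$, $j\in\Z$, which is simply connected. Let $\xi$
be its data at $0$ on the right side of the slit. Going around the slit, we find that its data on the left
side are $T_+(\ep)\xi$. By periodicity these are also its data at $2\pi$ from the left, namely $M\xi$.
\end{proof}

We also need a uniqueness property of the parabolic equation.

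\begin{lemma}\label{Lpar}
Let $A$ be admissible and $p=1/(2-\rho_0)$. Suppose that $x$ solves {\rm(\ref{main})} with $e=1$ on
$(0,2\pi)$, and that $y=x/(1-\cos\phi)$ belongs to $L^p(0,2\pi)$. Then $x=0$.
\end{lemma}

\begin{proof}
The point $\phi=0$ is a singular point of the first kind for $(x,\phi x')$. So a nonzero solution is a
convergent series of terms $\phi^\sigma(\log\phi)^jv$, with $j$ bounded and $\sigma$ in finitely many
progressions $\sigma_0,\sigma_0+1,\dots$ \cite[Chapter 4]{CL}. The terms with least $\re\sigma$ form a
nonzero solution of $\phi^2x''=2Ax$. Since $y\in L^p$, this least real part exceeds $2-1/p=\rho_0$. By
(\ref{gap}) the leading term is $\phi^\sigma v$ with $\sigma\ge2$, and it has no logarithm because
$\delta\neq0$. Hence $y'=O(\phi^{\alpha-1})$ for some $\alpha>0$. The same holds at $2\pi$. Therefore
\begin{equation}\label{reg}
\text{$y$ is absolutely continuous on $[0,2\pi]$, and $x,x'$ vanish at both ends.}
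\end{equation}

We may now take Fourier coefficients in $x''+2Jx'=Ay$, and obtain
\begin{equation}\label{four}
(l^2-2ilJ)x_l=-Ay_l,\qquad x_l=y_l-\tfrac12(y_{l-1}+y_{l+1}),\qquad l\in\Z .
\end{equation}
Since $A$ is invertible, $y_0=0$. By the theorem of M.~Riesz, $y^+=\sum_{l\ge1}y_l\exp(il\phi)$ belongs to
$L^p$. The function $x^+=(1-\cos\phi)y^+$ has Fourier coefficients $x_l$ for $l\ge1$ and $0$ for $l\le-1$.
By (\ref{four}), $(x^+)''+2J(x^+)'=Ay^+$ in the sense of distributions. Thus $x^+$ also satisfies the
hypotheses of the lemma, and (\ref{reg}) holds for $x^+$ and $y^+$. The $l$-th Fourier coefficient of $y^+$
equals $(y^+(0)-y^+(2\pi))/(2\pi il)+o(1/|l|)$ and vanishes for $l<0$. Hence $y^+(0)=y^+(2\pi)$.

The constant (\ref{W}) for the pair $x^+,\overline{x^+}$ is zero by (\ref{reg}). Dividing it by
$(1-\cos\phi)^2$ gives
\[ \im\big(((y^+)'+Jy^+)\cdot\overline{y^+}\,\big)=0\qquad\text{on }(0,2\pi). \]
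As $y^+$ is periodic and absolutely continuous, its Fourier series converges uniformly. Integration yields
\[ \sum_{l\ge1}(l-iJ)y_l\cdot\bar y_l=0 . \]
The Hermitian operator $iJ$ has eigenvalues $\pm1$, so every term is nonnegative. It follows that $y_l=0$
for $l\ge2$ and $iJy_1=y_1$. Then (\ref{four}) with $l=1$ reads $Ay_1=y_1$. So $(A-JAJ)y_1=2y_1$, and
$y_1=0$ by admissibility. The same argument for $\bar x$ shows that $y_l=0$ for $l<0$.
\end{proof}

Now consider sequences $\ep_k\to0$ and $A_k\to A$, where the $A_k$ are symmetric and $A$ is admissible.
Let $M_k$ be the corresponding period maps. The Grassmannian is compact, so along a subsequence
\begin{equation}\label{limit}
\{(\xi,M_k\xi):\xi\in V\}\longrightarrow\Lambda\subset V\oplus V .
\end{equation}
The space $\Lambda$ is invariant under conjugation. It is Lagrangian, that is, $\dim\Lambda=2d$ and
\begin{equation}\label{lag}
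[u_1,u_2]=[v_1,v_2]\qquad\text{for }(u_1,v_1),\,(u_2,v_2)\in\Lambda .
\end{equation}
In general a limit of graphs says nothing about eigenvalues, because it may meet the graph of $\om I$
for every $\om$. The main point of the following proposition is that this does not happen here.

\begin{proposition}\label{P}
{\rm(i)} $D^+\times\{0\}\subset\Lambda\subset(V^<\oplus D^+)\times(V^<\oplus D^-)$.

{\rm(ii)} There is $\om_0>1$ such that $(M_k-\om_0)^{-1}$ converges to an operator $S$, and
\[ \Lambda=\{(Sw,\;w+\om_0Sw):w\in V\}. \]
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it An estimate between the scales $\ep$ and $1$.}

Let $x$ solve the $k$-th equation. In the time $\log\phi$, the vector $Y=\phi^{-\rho}(x,\phi x')$
satisfies
\[ \dot Y=(B-\rho+\mathcal E)Y,\qquad B=\begin{pmatrix}0&I\\2A&I\end{pmatrix},\qquad
   \|\mathcal E\|\le C\big(\phi+\ep_k^2\phi^{-2}+\|A_k-A\|\big) \]
for $\ep_k\le\phi\le1$. The eigenvalues of $B$ are $\frac12\pm\delta_\lm$, so by (\ref{gap}) $B-\rho$ has
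none on the imaginary axis. Hence there is a Hermitian form $Q$ whose derivative along
$\dot Y=(B-\rho)Y$ is at least $2|Y|^2$. Fix $s_0$ large and $\phi_0$ small. For large $k$ the derivative of
$Q$ along the perturbed equation is at least $|Y|^2$ on the interval $s_0\ep_k\le\phi\le\phi_0$. So
$\int|Y|^2\,d\log\phi$ over this interval is at most a constant times the sum of the values of $|Y|^2$ at
its ends. Since $|\dot Y|\le C|Y|$, the same is true of $\sup|Y|^2$.

Let $\xi$ be the data of $x$ at $0$, and $b=|x(\pi)|+|x'(\pi)|$. The equation (\ref{scaled}) has
uniformly bounded coefficients on $[0,s_0]$, and so does (\ref{main}), solved for $x''$, on $[\phi_0,\pi]$.
Therefore, with $C$ independent of $k$,
\begin{equation}\label{neck}
|x(\phi)|+|x(2\pi-\phi)|\le C\phi^\rho\big(\ep_k^{-\rho}(|\xi|+|M_k\xi|)+b\big),\qquad
s_0\ep_k\le\phi\le\phi_0 .
\end{equation}
The term $x(2\pi-\phi)$ is estimated in the same way, with $-J$ in place of $J$.

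\medskip
{\bf Step 2.} {\it Proof of (i).}

Let $(u,v)\in\Lambda$. Choose $\xi_k\to u$ with $M_k\xi_k\to v$, and let $x_k$ and $b_k$ be as in Step 1.
We claim that $\ep_k^\rho b_k$ is bounded. Otherwise a subsequence of $x_k/b_k$ converges on $(0,2\pi)$ to
a nonzero solution $x$ of (\ref{main}) with $e=1$, and $|x(\phi)|+|x(2\pi-\phi)|=O(\phi^\rho)$ by
(\ref{neck}). Since $(2-\rho)p<1$, this contradicts Lemma \ref{Lpar}.

Now put $\phi=\ep_ks$ in (\ref{neck}) and let $k\to\infty$. We obtain $|u(s)|+|v(-s)|\le Cs^\rho$ for
$s\ge s_0$. As $\rho<2$, the $V^\ge$-components of $u$ and $v$ lie in $D^+$ and $D^-$ respectively. This is
the second inclusion. It implies that $D^+\times\{0\}$ is skew-orthogonal to $\Lambda$. Since $\Lambda$ is
Lagrangian, the first inclusion follows.

\medskip
{\bf Step 3.} {\it The space $Z=\{u:(u,u)\in\Lambda\}$ satisfies $Z\cap Z^\perp=0$.}

By (i) and $D^+\cap D^-=0$, we have $Z\subset V^<$. By Lemma \ref{Lrank} and compactness, there is a
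subspace $H\subset V$ of dimension $d$ with $(u,T_+u)\in\Lambda$ for all $u\in H$. Consider $T_+-I$ on $H$.
By Lemma \ref{Lmodel} its kernel lies in $K\cap Z$. Its image lies in $K$, and also in $Z^\perp$ by
(\ref{lag}). Since $K$ is Lagrangian, $K\cap Z^\perp=(K+Z)^\perp$. Hence
\[ d\le\dim(K\cap Z)+\dim(K+Z)^\perp=d-\dim Z+2\dim(K\cap Z). \]
Put $Z_+=K\cap Z$, so that $\dim Z\le2\dim Z_+$. The subspaces $Z_+$ and $\bar Z_+$ of $Z$ are isotropic, and
by (\ref{pos}) the pairing between them is nondegenerate. Thus $Z=Z_+\oplus\bar Z_+$, and $Z$ is symplectic.

\medskip
{\bf Step 4.} {\it Proof of (ii).}

Choose convergent bases in (\ref{limit}). Then the graph of $M_k$ is the range of a pair of square
matrices $(P_k,Q_k)\to(P_\infty,Q_\infty)$, and $\Lambda$ is the range of $(P_\infty,Q_\infty)$. Suppose that
$\det(Q_\infty-\om P_\infty)$ vanishes for all $\om$. Then there are unit vectors $u_\om$ with
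$(u_\om,\om u_\om)\in\Lambda$. For $\om\ne1$, (\ref{lag}) gives $u_\om\in Z^\perp$. A limit of these vectors as
$\om\to1$ is a nonzero element of $Z\cap Z^\perp$, contrary to Step 3.

So this polynomial is nonzero at some $\om_0>1$, and
$(M_k-\om_0)^{-1}=P_k(Q_k-\om_0P_k)^{-1}$ converges. The formula for $\Lambda$ is the limit of the same
formula for the graph of $M_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose there are counterexamples with $e_k\to1$ and with $n,\eta,R$ fixed. Identify the spaces $E$ by
isometries commuting with $J$. By Lemma \ref{L1} we may assume that $A_k\to A$ with $A$ admissible, and
that (\ref{limit}) holds. For large $k$, the number of eigenvalues of $A_k$ in $[1,\infty)$ is at most the
corresponding number for $A$, which is $\dim D^+$.

If $u\in D^+$, then $(u,0)\in\Lambda$, and so $Su=-u/\om_0$ by Proposition \ref{P}. The eigenvalues of
$(M_k-\om_0)^{-1}$ converge to those of $S$. Hence at least $\dim D^+$ eigenvalues of $M_k$ tend to $0$.
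Their reciprocals are multipliers which tend to infinity, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Normalize the total mass and $\mu$ to be $1$. By (\ref{bounds}) in the Appendix, the configurations stay
bounded and away from collisions. A subsequence therefore converges to a central configuration of $m$.
By Theorem \ref{T1} the distance from $0$ to the spectrum of $A_k$ tends to $0$, so the limit is degenerate.
\end{proof}

\section{The threshold $-1/8$ and hyperbolicity}

From now on $A_k=A$ is a fixed admissible operator. Continuing the period map around $\ep=0$ gives
an additional symmetry of $\Lambda$.

Let $G_\pm(\ep)$ be the continuation of solutions of (\ref{scaled}) along the loop which goes from $s=0$
to $s=\pm2$, once counterclockwise around $|s|=2$, and back to $0$. In terms of data these maps are
holomorphic in $\ep$ near $0$. Their values at $\ep=0$ are
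\[ G_+=T_-T_+,\qquad G_-=T_+T_- . \]
They are monodromies of (\ref{model}) at infinity, so their eigenvalues on $V_\lm$ are
$-\exp(\pm2\pi i\delta)$. For $\lm\ge-1/8$ these have modulus $1$. For $\lm<-1/8$ they are negative and
distinct, and $G_\pm$ is diagonalizable on $V_\lm$. Define
\[ \hat G_\pm=G_\pm\ \text{ on $V_\lm$ for }\lm\ge-\tfrac18,\qquad
   \hat G_\pm=-I\ \text{ on $V_\lm$ for }\lm<-\tfrac18 . \]

\begin{proposition}\label{Pinv}
Every limit $\Lambda$ in {\rm(\ref{limit})} is invariant under $\hat G=\hat G_+\oplus\hat G_-$.
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it Continuation in $\tau=\log\ep$.}

Let $\ep=\exp\tau$ be small and complex. Join $\phi=0$ to $\phi=2\pi$ by the following path. Go straight to
$2\ep$, turn about $0$ through the angle $-\im\tau$ to reach $2|\ep|$, and follow the real axis to
$2\pi-2|\ep|$. Then turn about $2\pi$ through the angle $\im\tau$ to reach $2\pi-2\ep$, and go straight to
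$2\pi$. This path avoids the singular points and varies continuously with $\tau$. Transport of data along it
defines a holomorphic function $M(\tau)$, which is the period map for real $\tau$. By construction,
\begin{equation}\label{func}
M(\tau+2\pi i)=G_-(\ep)\,M(\tau)\,G_+(\ep)^{-1}.
\end{equation}
All estimates below are for $\re\tau\to-\infty$ with $0\le\im\tau\le2\pi$. The transport along the pieces of
length $O(|\ep|)$ is bounded, by (\ref{scaled}). On the real piece, $|1-e\cos\phi|$ is at least a constant
times the squared distance to $\{0,2\pi\}$. Gronwall's inequality in logarithmic time gives
$\|M(\tau)\|\le|\ep|^{-C}$.

Choose $L_\pm(\ep)$ holomorphic near $0$ with $G_\pm(\ep)=\exp(2\pi iL_\pm(\ep))$. By (\ref{func}),
\[ M^\circ(\ep)=\exp(-\tau L_-(\ep))\,M(\tau)\,\exp(\tau L_+(\ep)) \]
is single-valued. It has polynomial growth, so it is meromorphic at $\ep=0$.

\medskip
{\bf Step 2.} {\it The leading term of the Pl\"ucker vector.}

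Represent $2d$-dimensional subspaces of $V\oplus V$ by vectors in $\bigwedge^{2d}(V\oplus V)$, up to
scalars. The graph of $M^\circ(\ep)$ has a holomorphic representative $g^\circ(\ep)$ with
$g^\circ(0)\ne0$. The graph of $M(\tau)$ is then represented by
\[ g(\tau)=\exp(\tau L(\ep))\,g^\circ(\ep), \]
where $L$ is the derivation induced by $L_+\oplus L_-$. We have $|g(\tau)|\ge|\ep|^{C}$ and
\begin{equation}\label{func2}
g(\tau+2\pi i)=\mathbf G(\ep)g(\tau),\qquad
\mathbf G(\ep)=\textstyle\bigwedge^{2d}\big(G_+(\ep)\oplus G_-(\ep)\big).
\end{equation}

Expand $\exp(\tau L(z))g^\circ(z)$ in powers of $z$. By the formula
$\exp(\tau L)=\frac1{2\pi i}\oint\exp(\tau\zeta)(\zeta-L)^{-1}d\zeta$, each coefficient is a finite sum of
terms $\tau^j\exp(\zeta\tau)v$. By Cauchy's estimate, the remainder after $l$ terms at $z=\ep$ is
$O(|\ep|^{l-C})$, with $C$ independent of $l$. For large $l$ it is negligible compared with $|g(\tau)|$.
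Among the remaining terms, collect those with the least real exponent $\alpha$ and then the largest power
of $\tau$. This gives
\[ g(\tau)=\tau^j\exp(\alpha\tau)\big(f(\tau)+o(1)\big),\qquad f(\tau)=\sum_\beta\exp(i\beta\tau)g_\beta, \]
where the sum is over a nonempty finite set of real numbers $\beta$, and $g_\beta\ne0$.

Insert this in (\ref{func2}) for real $\tau$. A trigonometric sum which tends to $0$ vanishes identically, so
\begin{equation}\label{eig}
\mathbf G(0)g_\beta=\exp(2\pi i\alpha)\exp(-2\pi\beta)\,g_\beta .
\end{equation}
These eigenvalues are distinct, so the $g_\beta$ are linearly independent and $|f|$ is bounded away from
$0$ on $\R$. Hence $\Lambda$ is represented by a nonzero linear combination of the $g_\beta$.

\medskip
{\bf Step 3.} {\it Invariance.}

We have $G_+\oplus G_-=\hat GP$, where the two factors commute, $P$ is diagonalizable with positive
eigenvalues, and the eigenvalues of $\hat G$ have modulus $1$. Their exterior powers $\hat{\mathbf G}$ and
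$\mathbf P$ have the same properties. So an eigenvector of $\mathbf G(0)$ with eigenvalue $\zeta$ is an
eigenvector of $\mathbf P$ with eigenvalue $|\zeta|$. By (\ref{eig}),
$\hat{\mathbf G}g_\beta=\exp(2\pi i\alpha)g_\beta$ for every $\beta$. Thus the vector representing $\Lambda$
is an eigenvector of $\hat{\mathbf G}$, which means that $\hat G\Lambda=\Lambda$.
\end{proof}

Let $\Pi$ be the projection of $V$ onto $\bigoplus_{\lm\ge-1/8}V_\lm$ along the other $V_\lm$.

\begin{lemma}\label{Lunit}
If $(u,v)\in\Lambda$, $u\in V^<$ and $\Pi v=\om\Pi u$ with $|\om|=1$, then $\Pi u=0$.
\end{lemma}

\begin{proof}
Put $h_\pm(w)=[(\hat G_\pm+I)w,\bar w]$. This depends only on $\Pi w$, so $h_-(v)=h_-(u)$. By Proposition
\ref{Pinv}, $\Lambda$ contains $((\hat G_++I)u,(\hat G_-+I)v)$. It also contains $(\bar u,\bar v)$. Hence
(\ref{lag}) gives $h_+(u)=h_-(v)=h_-(u)$.

Write $u=\sum u_\lm$ with $u_\lm\in V_\lm$. By (\ref{T}),
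\[ (T_-T_+-T_+T_-)u_\lm=16\pi^2\lm^2\gamma_\lm\big(k_\lm u_\lm(-i)-\bar k_\lm u_\lm(i)\big). \]
Using (\ref{pair}) we obtain
\[ 0=h_+(u)-h_-(u)=8\pi^2i\sum_{-1/8\le\lm<1}\lm^2\gamma_\lm\big(|u_\lm(i)|^2+|u_\lm(-i)|^2\big). \]
All the weights $\lm^2\gamma_\lm$ are positive, so $u_\lm(\pm i)=0$ for these $\lm$. The condition at $i$ gives
$u_\lm=k_\lm c$, and the condition at $-i$ gives $\gamma_\lm c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) By Lemma \ref{L1}, $A$ is admissible. Let $\nu=d-N(-1/8)$. If the assertion fails, then along some
sequence $e_k\to1$ more than $2\nu$ multipliers have modulus tending to $1$. Pass to a subsequence for which
(\ref{limit}) holds, and take $\om_0$ and $S$ from Proposition \ref{P}. Let $W$ be the sum of the generalized
eigenspaces of $S$ for the eigenvalues $(\om-\om_0)^{-1}$ with $|\om|=1$. By continuity of eigenvalues,
$\dim W>2\nu$.

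The operator $M_\infty=\om_0+(S|_W)^{-1}$ on $W$ has all its eigenvalues on the unit circle, and its graph is
contained in $\Lambda$. So each element of $W$ is the first component of an element of $\Lambda$, and also
the second component of one. By Proposition \ref{P}(i), $W\subset V^<$.

Choose a basis $u_1,u_2,\dots$ of $W$ in which $M_\infty$ is upper triangular, with diagonal entries
$\om_j$. If $\Pi u_l=0$ for all $l<j$, then $\Pi M_\infty u_j=\om_j\Pi u_j$, and Lemma \ref{Lunit} gives
$\Pi u_j=0$. By induction $W\subset\ker\Pi$. But $\dim\ker\Pi=2\nu$, a contradiction.

(ii) If $a$ is nondegenerate and $A\ge-\frac18I$, then by (i) there are $d$ multipliers outside the unit
circle, and their reciprocals are the other $d$.

Conversely, if $a$ is degenerate, the nonzero elements of $\ker A$ are constant solutions of (\ref{main}),
and $1$ is a multiplier for every $e$. Suppose that $A$ has an eigenvalue below $-1/8$. By
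\cite[Theorem 1.1]{HO}, the periodic Maslov-type index $i_1$ of (\ref{main}) then tends to infinity as
$e\to1$. This index is locally constant wherever $1$ is not a multiplier. Hence $1$ is a multiplier for a
sequence of eccentricities tending to $1$.
\end{proof}

\section{The equilateral triangle with a mass at its center}

Identify $\R^2$ with $\C$. Place three unit masses at the cube roots of unity and a mass $m>0$ at the
origin. Then $\mu=m+1/\sqrt3$. With $r_{jl}=|a_j-a_l|$ and $u_{jl}=(a_j-a_l)/r_{jl}$, formula (\ref{A}) reads
\[ (Ax)_j=x_j+\frac1{2\mu}\sum_{l\ne j}\frac{m_l}{r_{jl}^3}
   \big(x_j-x_l+3u_{jl}^2(\bar x_j-\bar x_l)\big). \]
The space $E$ is spanned over $\C$ by $f=\bar a$ and $g=(1,1,1,-3/m)$. Substitution shows that the real
planes spanned by $f,g$ and by $if,ig$ are invariant, and that $A$ acts on them by
\[ A_\pm=\begin{pmatrix}\dfrac32&\pm\dfrac{3(m+3)}{2\mu}\\[10pt]
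   \pm\dfrac{3m}{2\mu}&1+\dfrac{m+3}{2\mu}\end{pmatrix}. \]
These matrices have positive trace, and
\begin{align*}
4\mu^2\det A_\pm&=2+3\sqrt3-(18-5\sqrt3)m,\\
64\mu^2\det\big(A_\pm+\tfrac18I\big)&=25m^2+\Big(\frac{286}{\sqrt3}-276\Big)m+39+52\sqrt3
   \;>\;25m^2-111m+129\;>\;0 .
\end{align*}
Thus $A>-\frac18I$ for every $m$. The configuration is degenerate only at J.~Palmore's value
$m_*=(81+64\sqrt3)/249$ \cite{Pal}. It is a minimizer for $m<m_*$ and a saddle of index $2$ for $m>m_*$.
Theorem \ref{T2} gives the following.

\begin{corollary}
The ERE of the centered equilateral triangle is hyperbolic for all $e$ close to $1$ if and only if
$m\ne m_*$.
\end{corollary}

For $m<m_*$ this was obtained in \cite[Corollary 1.5]{HO} under the assumption of collision
nondegeneracy. Spectral instability of this family was proved in \cite{HW3}.

\section{Appendix: Proof of Lemma \ref{L1}}

The lower bound is a quantitative form of the classical estimate for the Morse index of a planar central
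configuration (see \cite{Moe}). The upper bound uses a cluster argument in the spirit of M.~Shub
\cite{Shub}.

The operator $A$ is unchanged when masses or lengths are rescaled, so we assume $\sum m_j=1$ and $\mu=1$.
Then
\begin{equation}\label{cc}
a_j=\sum_{l\ne j}m_l\frac{a_j-a_l}{r_{jl}^3}.
\end{equation}
We first show that, for a constant $c_n$ depending only on $n$,
\begin{equation}\label{bounds}
r_{jl}\le n-1,\qquad \frac{m_l}{r_{jl}^3}\le c_n\qquad(j\ne l).
\end{equation}

Project the configuration onto a line. A gap of length $t>0$ between consecutive projections divides the
bodies into two groups. Average (\ref{cc}) over each group, with the masses as weights, and subtract. The
projected distance between the two centers of mass is at least $t$, and the difference of the right sides is
at most $t^{-2}$. So $t\le1$, which gives the first bound.

Now fix $j\ne l$. One of the $n-1$ annuli $4^kr_{jl}<|q-a_j|\le4^{k+1}r_{jl}$, $0\le k\le n-2$, contains no
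body. Let $\mathcal S$ be the set of bodies in the disc $|q-a_j|\le4^kr_{jl}$ inside this annulus. Its
diameter $\varrho=|a_b-a_c|$, attained by $b,c\in\mathcal S$, is at most $4^{n-1}r_{jl}$. Subtract the
equations (\ref{cc}) for $b$ and $c$, and take the component along $a_b-a_c$. The left side is $\varrho$.

For $h\in\mathcal S$, the components of $a_b-a_h$ and $a_h-a_c$ are nonnegative and add up to $\varrho$. So
the body $h$ contributes at least $m_h/\varrho^2$. For $h\notin\mathcal S$, every point of the disc is at
distance at least $\frac34r_{jh}$ from $a_h$. By the mean value theorem the contribution of $h$ has modulus
at most $5m_h\varrho/r_{jh}^3$. Hence
\[ \frac{m_l}{r_{jl}^3}\le64^{n-1}\frac{m_l}{\varrho^3}
   \le64^{n-1}\Big(1+5\sum_{h:\;r_{jh}>r_{jl}}\frac{m_h}{r_{jh}^3}\Big). \]
The second bound in (\ref{bounds}) follows by induction, starting with the body farthest from $a_j$.

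Next, let $x\in E$, $x_{jl}=x_j-x_l$, and let $u_{jl}\in\R^2$ be the unit vector along $a_j-a_l$. Then
\[ Ax\cdot x=x\cdot x+\sum_{j<l}\frac{m_jm_l}{r_{jl}^3}\big(3(u_{jl}^Tx_{jl})^2-|x_{jl}|^2\big). \]
By (\ref{bounds}), $\|A\|\le1+4nc_n$. Since $x$ is orthogonal to the translations, we have
$\sum_{j<l}m_jm_l|x_{jl}|^2=x\cdot x$. Adding the formulas for $x$ and $Jx$ therefore gives
\[ Ax\cdot x+AJx\cdot Jx=2\,x\cdot x+\sum_{j<l}\frac{m_jm_l}{r_{jl}^3}|x_{jl}|^2
   \ge\big(2+(n-1)^{-3}\big)\,x\cdot x , \]
which is the second assertion of the lemma.

Finally, let $E'\subset E$ be the sum of the eigenspaces of $A$ with $\lm\le1$. The last inequality shows
that $E'\cap JE'=0$. So $\dim E'\le d/2$, and $N(1)\ge n-2$. \qed

\begin{thebibliography}{99}

\bibitem{ACS} A. Albouy, H. E. Cabral, A. A. Santos, Some problems on the classical $n$-body problem.
{\it Celest. Mech. Dyn. Astron.} 113 (2012) 369--375.

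\bibitem{CL} E. A. Coddington, N. Levinson, Theory of Ordinary Differential Equations. McGraw-Hill,
New York, 1955.

\bibitem{HLS} X. Hu, Y. Long, S. Sun, Linear stability of elliptic Lagrangian solutions of the planar
three-body problem via index theory. {\it Arch. Ration. Mech. Anal.} 213 (2014) 993--1045.

\bibitem{HO} X. Hu, Y. Ou, Collision index and stability of elliptic relative equilibria in planar
$n$-body problem. {\it Comm. Math. Phys.} 348 (2016) 803--845. Numbering as in arXiv:1509.02605.

\bibitem{HW1} X. Hu, L. Wu, Floquet multiplicities and Krein signatures of elliptic relative equilibria.
arXiv:2611.40162 (2026).

\bibitem{HW2} X. Hu, L. Wu, Floquet asymptotics near Newtonian collision and exterior-power pairings.
arXiv:2612.03814 (2026).

\bibitem{HW3} X. Hu, L. Wu, Moeckel's stability conjectures for circular relative equilibria and regimes
of elliptic instability in the planar four-body problem. arXiv:2612.05960 (2026).

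\bibitem{MSS1} R. Mart\'{\i}nez, A. Sam\`a, C. Sim\'o, Stability diagram for 4D linear periodic systems
with applications to homographic solutions. {\it J. Diff. Equa.} 226 (2006) 619--651.

\bibitem{MSS2} R. Mart\'{\i}nez, A. Sam\`a, C. Sim\'o, Analysis of the stability of a family of
singular-limit linear periodic systems in $\R^4$. Applications. {\it J. Diff. Equa.} 226 (2006) 652--686.

\bibitem{MS} K. Meyer, D. Schmidt, Elliptic relative equilibria in the $N$-body problem.
{\it J. Diff. Equa.} 214 (2005) 256--298.

\bibitem{Moe} R. Moeckel, On central configurations. {\it Math. Z.} 205 (1990) 499--517.

\bibitem{Pal} J. Palmore, Classifying relative equilibria II. {\it Bull. Amer. Math. Soc.} 81 (1975)
489--491.

\bibitem{Shub} M. Shub, Appendix to Smale's paper: Diagonals and relative equilibria. In: Manifolds,
Amsterdam 1970, Lecture Notes in Math. 197, Springer (1971) 199--201.

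\bibitem{Ts} A. Tsygvintsev, The meromorphic non-integrability of the three-body problem.
{\it J. Reine Angew. Math.} 537 (2001) 127--149.

\bibitem{ZL1} Q. Zhou, Y. Long, The reduction of the linear stability of elliptic Euler--Moulton solutions
of the $n$-body problem to those of $3$-body problems. {\it Celest. Mech. Dyn. Astron.} 127 (2017) 397--428.

\bibitem{ZL2} Q. Zhou, Y. Long, Maslov-type indices and linear stability of elliptic Euler solutions of
the three-body problem. {\it Arch. Ration. Mech. Anal.} 226 (2017) 1249--1301.

\end{thebibliography}
\end{document}
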